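\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{keylem}[subsubsection]{Key lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{exe}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}

\title[Chow motives of cellular $K$-equivalences]{Motivic integration and the Chow motives of cellular $K$-equivalences}
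\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Kontsevich created motivic integration to prove that birational Calabi--Yau varieties have the same Hodge numbers. Denef and Loeser \cite{DL} developed the theory, and Sebag \cite{Se} extended it to formal schemes, hence to positive characteristic. The argument runs as follows. Two smooth projective varieties $X$ and $Y$ are \emph{$K$-equivalent} if there are birational morphisms $f:W\to X$ and $g:W\to Y$, with $W$ smooth and projective, such that $K_{W/X}=K_{W/Y}$. The change of variables formula identifies the classes of $X$ and $Y$ with the same integral over the arcs of $W$. This gives an equality in a completed Grothendieck ring, but no map. Wang \cite{W} conjectured that a map exists: the graph of $X\dashrightarrow Y$, corrected by degenerate cycles, should be an isomorphism of Chow motives. Such isomorphisms are known for ordinary flops \cite{LLW}, stratified Mukai flops \cite{FW}, Grassmannian flops \cite{J} and hyperk\"ahler varieties \cite{Ri}. Each proof relies on an explicit local model or on a deformation.

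To pass from the equality of integrals to an isomorphism, one must cancel a common summand and divide by polynomials $1+\LL+\dots+\LL^{a-1}$. Both steps are harmless in a Krull--Schmidt category, such as that of polarizable Hodge structures (\textit{cf.} \cite{AK}). For rational Chow motives they would follow from Kimura's finite-dimensionality conjecture \cite{Ki}, which is open. In this article we justify both steps unconditionally for a class of $K$-equivalences that we call \emph{cellular}. For these, $f$ and $g$ are compositions of smooth blow-ups, each centre is transversal to the earlier exceptional divisors, and the strata inside an exceptional divisor are fibred over its base with a K\"unneth decomposition of the relative diagonal (Definitions \ref{tower} and \ref{Keq}).

\begin{mainthm}
Over any field and in any dimension, two smooth projective varieties related by a cellular $K$-equivalence have isomorphic rational Chow motives. The isomorphism can be taken to be the graph plus a cycle supported on the product of the two exceptional loci.
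\end{mainthm}

No local model of the birational map is assumed, no common contraction of $X$ and $Y$ is needed, and the motives of the centres are arbitrary. We let the integral take its values in the Grothendieck group of a category of \emph{tautological} correspondences between the strata of $W$. The main point is that this category is finite modulo a nilpotent ideal. Its generators obey a Leibniz rule, modelled on that of divided difference operators \cite{KK}. The derivatives occurring in this rule either lower the degree or trade a divisor for one of larger discrepancy. Since $K$-equivalence says that the discrepancies are the same on both sides, long words in the derivatives vanish. Two consequences illustrate the result.

\begin{enumerate}
\item The theorem holds whenever $f$ and $g$ are single smooth blow-ups, or wonderful models of arrangements \cite{DP,Li}, or towers of complete collineations \cite{V}. The first case is that of simple $K$-equivalences \cite{Ka}; we do not use their classification. Cancellation for relative motives attached to them is also studied in \cite{Ro}.

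\item The proof works with coefficients in $\ZZ_{(p)}$. In all these cases it therefore gives Kontsevich's theorem on Hodge numbers in characteristic $p$, without resolution of singularities. For birational Calabi--Yau varieties of dimension at most four, see \cite{ASS}.
\end{enumerate}

This falls short of Wang's conjecture. We do not treat arbitrary $K$-equivalences, and our isomorphism is not canonical. Remark \ref{limit} says where the method stops.

The article is arranged as follows. Section 2 recalls Chow motives and introduces cellular fibrations. Cellular towers are defined in Section 3. Section 4 proves the finiteness theorem for tautological correspondences. The integral, the change of variables theorem and the proof of the theorem above are in Section 5.

\section{Preliminaries}

\subsection{The notation}

We fix a field $k$ and a coefficient ring $R$, equal to $\QQ$ or to $\ZZ_{(p)}$ for a prime $p$. We write $\mathfrak m$ for the maximal ideal of $R$. Varieties are smooth, projective and equidimensional over $k$, possibly disconnected or empty. Chow groups have coefficients in $R$.

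\subsection{The correspondences and the motives}\label{corr}

We put $\Corr^d(V,V')=\CH^{\dim V+d}(V\times V')$. Its elements have \emph{degree} $d$, degrees add under composition, and
\begin{equation}\label{bound}
\Corr^d(V,V')=0\quad\text{unless}\quad -\dim V\le d\le\dim V'.
\end{equation}
The Chow motive $\hh(V)$ is normalized by
$$
\mathrm{Hom}\bigl(\hh(V)\otimes\LL^j,\hh(V')\otimes\LL^{j'}\bigr)=\Corr^{j-j'}(V,V').
$$
We write correspondences as operators acting on a class $z$. By Manin's identity principle \cite{M}, an identity may be checked on $z\in\CH(V\times T)$ for all varieties $T$. The formulas of \cite{F} that we use (projection, base change, excess intersection) remain valid after taking a product with $T$, so we omit $T$.

A class $c\in\CH(V)$ is \emph{numerically trivial} if $\int_Vcc'=0$ for all $c'$. Such classes form a graded submodule, which vanishes in degree $0$. They are preserved by all correspondences. The quotient of $\CH(V)$ by this submodule is a finitely generated $R$-module, as one sees by applying \cite[Example 19.1.4]{F} over $\bar k$.

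We shall need two decompositions in explicit form \cite{M}. Let $b:\widetilde V\to V$ be the blow-up of a smooth centre $Z$ of codimension $a$. Let $\iota:E\to\widetilde V$ be the exceptional divisor, $q:E\to Z$ its projection, and $\xi=-E|_E$. There are classes $c_t\in\CH^{a-1-t}(E)$, for $0\le t\le a-1$, such that
\begin{equation}\label{pb}
q_*(c_t\xi^{t'})=\delta_{tt'}\quad(0\le t'\le a-1),\qquad
\id_E=\sum_{t=0}^{a-1}\xi^t\,q^*q_*\,c_t .
\end{equation}
Here classes act by multiplication. Moreover
\begin{equation}\label{bl}
\id_{\widetilde V}=b^*b_*-\sum_{t=1}^{a-1}\iota_*\,\xi^{t-1}\,q^*q_*\,c_t\,\iota^* .
\end{equation}
Both are decompositions into orthogonal idempotents. In each, the term of index $t$ has image $\hh(Z)\otimes\LL^t$.

\subsection{The cellular fibrations}

\begin{defi}
A \emph{cellular fibration} is a smooth surjective morphism of varieties $p:V\to B$, with geometrically connected fibres, such that the class of the diagonal in $\CH(V\times_BV)$ is a finite sum $\sum_s\mathrm{pr}_1^*e'_s\cdot\mathrm{pr}_2^*e_s$.
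\end{defi}

This property is preserved by base change along a morphism of varieties. Let $r$ be the relative dimension. We may take the classes homogeneous, with $\deg e_s+\deg e'_s=r$. Classes of degree $0$ come from $B$, so the terms with $\deg e_s=0$ can be gathered into one. We may therefore assume that $e_0=1$ and that $\deg e_s>0$ for $s\neq0$. Letting the diagonal act, we obtain
\begin{equation}\label{exp}
z=\sum_s e_s\cdot p^*p_*(e'_sz).
\end{equation}

\begin{lem}\label{cell}
\begin{enumerate}
\item A Zariski locally trivial bundle whose fibre is a connected variety paved by affine spaces is cellular.
\item Let $V$ be cellular over $B$. Then so is any projective bundle over $V$, and so is the blow-up of $V$ along a subvariety of positive codimension which is cellular over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition on the diagonal holds if and only if finitely many classes $e_s$ on $V$ generate $\CH(T\times_BV)$ as a $\CH(T)$-module for every variety $T$ over $B$. One direction is \eqref{exp} after base change; for the other, take $T=V$. Assertion (2) now follows from \eqref{pb} and \eqref{bl}.

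Assertion (1) is the Leray--Hirsch theorem of \cite{EG}, whose proof we recall. We may assume $B$ connected. Extend a homogeneous basis of the Chow group of the generic fibre to classes $e_s$ on $V$. Their intersection matrix is the same on all fibres and is unimodular, so they form a basis on every fibre. Generation follows by noetherian induction on $T$, using the localization sequence.
\end{proof}

\section{Cellular towers}

\subsection{The definition}\label{def}

Let $X$ be a connected variety of dimension $n$. Consider a sequence of blow-ups
$$
f:W=X_m\longrightarrow X_{m-1}\longrightarrow\cdots\longrightarrow X_0=X
$$
with smooth centres $Z_i\subset X_{i-1}$ of codimension $a_i\ge2$. For $i\le l$, let $E_i^l\subset X_l$ be the inverse image of $Z_i$. For $I\subset\{1,\dots,l\}$, put $E_I^l=\bigcap_{i\in I}E_i^l$, so that $E^l_\emptyset=X_l$. The tower is \emph{transversal} if each $Z_l$ meets each $E_I^{l-1}$ transversally.

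In that case the $E_i^l$ are smooth divisors with normal crossings. For $I\subset\{1,\dots,l-1\}$, the variety $E_I^l$ is the blow-up of $E_I^{l-1}$ along $Z_l\cap E_I^{l-1}$, and its exceptional divisor is $E^l_{I\cup\{l\}}$. We write $D_i=E_i^m$, $D_I=E_I^m$ and $D=\bigcup_iD_i$. Then
$$
K_{W/X}=\sum_i(a_i-1)D_i .
$$

\begin{defi}\label{tower}
A transversal tower is \emph{cellular} if for each $i$ there are a set of indices
$$
H_i\subset\{j>i\mid a_j<a_i\}
$$
and a factorization $D_i\xrightarrow{p_i}B_i\to Z_i$ of the natural morphism, with $B_i$ a variety and $B_i\to Z_i$ birational, such that:
\begin{enumerate}
\item for every $J\subset H_i$, the stratum $D_{J\cup\{i\}}$ is empty or cellular over $B_i$;
\item for every $j\notin H_i\cup\{i\}$, the scheme $D_i\cap D_j$ is the inverse image of a divisor $B_{ij}\subset B_i$, possibly empty.
\end{enumerate}
\end{defi}

In practice $H_i$ is the set of $j$ such that $f(D_j)$ strictly contains $f(D_i)$. The inequality $a_j<a_i$ is then automatic, since $a_i$ is the codimension of $f(D_i)$.

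For $I\ni i$, let $B_{i,I}\subset B_i$ be the intersection of the $B_{ij}$ with $j\in I\setminus(H_i\cup\{i\})$. Then
\begin{equation}\label{vert}
D_{I\setminus H_i}=p_i^{-1}(B_{i,I}),
\end{equation}
so $B_{i,I}$ is smooth. By base change, $D_I$ is empty or cellular over $B_{i,I}$.

\begin{defi}\label{Keq}
A \emph{cellular $K$-equivalence} consists of two cellular towers $f:W\to X$ and $g:W\to Y$ which have, up to order, the same divisors $D_i$ with the same integers $a_i$.
\end{defi}

If the centres are connected, the last condition just says that $K_{W/X}=K_{W/Y}$. The order of the blow-ups, the sets $H_i$ and the fibrations $p_i$ may differ on the two sides.

\subsection{The first examples}

These examples are cellular for every choice of $R$. They are not used in the proofs.

\begin{exe}
A single blow-up is cellular, with $H_1=\emptyset$ and $B_1=Z_1$. Hence every simple $K$-equivalence is cellular.
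\end{exe}

\begin{exe}\label{det}
Let $\varphi:\mathcal E\to\mathcal F$ be a morphism of vector bundles of ranks $N>d$ on $X$, transversal to the stratification by rank. Blow up in turn the strict transforms of the loci of rank at most $0,1,\dots,d-1$. By \cite{V} this tower is transversal. The morphism $D_i\to Z_i$ is the bundle of complete collineations between two vector bundles on $Z_i$, and the $D_j$ with $j>i$ cut out its boundary divisors. A split torus acts on each stratum of the fibre with finitely many fixed points, all rational, so these strata are paved by affine spaces. By Lemma \ref{cell}/1 the tower is cellular, with $B_i=Z_i$ and $H_i=\{j>i\}$. Grassmannian flops are resolved by two such towers.
\end{exe}

\begin{exe}
Let $G_1,\dots,G_m\subset X$ be a building set in the sense of \cite{Li}, with members of codimension at least $2$, ordered by increasing dimension. Its wonderful model is obtained by blowing up their transforms in this order. Put $H_i=\{j\mid G_j\supsetneq G_i\}$. By \cite[\S2]{Li}, at step $i$ the transforms of the $G_j$ with $j\in H_i$ contain the centre. Every intersection of the other transforms, exceptional divisors included, is transversal to the centre. So the tower is transversal.

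On the projective bundle $E_i^i\to Z_i$, the transforms of the first kind cut out linear subbundles, and those of the second kind cut out inverse images of subvarieties of the base. Consider a later step $l$. If $l\notin H_i$, it blows up the base and pulls the fibration back. If $l\in H_i$, it leaves the base unchanged and has a centre cellular over it. Each intersection of transforms of the first kind is then replaced by its blow-up along another such intersection, or by the exceptional divisor of that blow-up. By induction and Lemma \ref{cell}/2, the tower is cellular.
\end{exe}

\section{Tautological correspondences}

In this section and the next we fix a cellular $K$-equivalence $X\leftarrow W\to Y$ of dimension $n$. We index the divisors by one set for both towers. A \emph{ruling} is a triple $(i,H_i,p_i)$ coming from either tower. We write $\Corr^*$ for the graded ring $\bigoplus_{K,J}\Corr^*(D_K,D_J)$.

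\subsection{The local operators}

\begin{defi}
For $c\in\CH(D_{J\cup K})$, the \emph{local operator} $[c]$ from $D_K$ to $D_J$ restricts a class to $D_{J\cup K}$, multiplies it by $c$, and pushes it forward to $D_J$. We denote by $\NN\subset\Corr^*$ the span of the $[c]$ with $c$ numerically trivial.
\end{defi}

\begin{lem}\label{local}
\begin{enumerate}
\item A composite of two local operators is local. It belongs to $\NN$ if one of the two coefficients is numerically trivial.
\item One has $\NN^{n+1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $[c]$ go from $D_K$ to $D_J$, and $[c']$ from $D_J$ to $D_I$. The strata $D_{J\cup K}$ and $D_{I\cup J}$ of $D_J$ meet in the smooth scheme $D_{I\cup J\cup K}$. Let $e$ be the top Chern class of the excess bundle. By the excess intersection and projection formulas, $[c']\circ[c]=[c'']$, where $c''$ is the push-forward of $ecc'$ from $D_{I\cup J\cup K}$ to $D_{I\cup K}$. This proves (1).

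Define the \emph{height} of an element of $\Corr^d(D_K,D_J)$ to be $d+(|J|-|K|)/2$. Heights add under composition. By \eqref{bound}, a nonzero correspondence has height at most $n$. For $c$ homogeneous, the height of $[c]$ is
$$
\deg c+|J\cup K|-\tfrac12\bigl(|J|+|K|\bigr)\ \ge\ \deg c .
$$
A nonzero numerically trivial homogeneous class has positive degree, whence (2).
\end{proof}

\subsection{The sweeps and the derivatives}

Let $(i,H_i,p_i)$ be a ruling. For $I\ni i$, we write $B_I=B_{i,I}$, and $p_I:D_I\to B_I$ for the restriction of $p_i$. Note that $B_{I\setminus H_i}=B_I$.

\begin{defi}
The \emph{sweep} attached to this ruling and to $I\ni i$ is the correspondence
$$
\sigma_I=p_{I\setminus H_i}^*\,(p_I)_*
$$
from $D_I$ to $D_{I\setminus H_i}$. The \emph{tautological ring} $\Lambda$ is the graded subring of $\Corr^*$ generated by the local operators and the sweeps of both towers.
\end{defi}

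For each of the finitely many cellular fibrations $p_I$, we fix classes $e_s,e'_s$ as in \eqref{exp}. Given a ruling and an arbitrary set of indices $K$, put
$$
I=K\cup\{i\},\qquad K'=I\setminus H_i,\qquad \delta_s(z)=\sigma_I\bigl(e'_s\cdot z|_{D_I}\bigr).
$$
Thus $\delta_s$ is a correspondence from $D_K$ to $D_{K'}$, of degree $-\deg e_s$.

\begin{defi}
The correspondence $\delta_s$ is a \emph{derivative} if $s\ne0$, or if $s=0$ and $K\cap H_i\neq\emptyset$.
\end{defi}

There are finitely many derivatives. Excluding $\delta_0$ when $K\cap H_i=\emptyset$ is essential for the next lemma.

\begin{lem}\label{words}
Every sufficiently long composite of derivatives is zero.
\end{lem}

\begin{proof}
Derivatives have degree at most $0$. By \eqref{bound}, a nonzero composite contains at most $n$ derivatives of negative degree. It remains to bound the number of consecutive derivatives of degree $0$. Put
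$$
\phi(K)=\sum_{j\in K}(n+1-a_j).
$$
Each term is positive, and $0\le\phi(K)\le mn$. The function $\phi$ is the same for the two towers, because the $a_j$ are. A derivative of degree $0$ removes from $K$ at least one index $j\in H_i$, and adds at most the index $i$. Hence
$$
\phi(K')-\phi(K)\le a_j-a_i<0 .
$$
So there are at most $mn$ consecutive derivatives of degree $0$.
\end{proof}

\begin{keylem}\label{leibniz}
Let $[c]$ be a local operator from $D_K$ to $D_J$, and let $\sigma_J$ be a sweep. Then
$$
\sigma_J\circ[c]=\sum_\delta\,[c_\delta]\circ\delta ,
$$
where $\delta$ runs over the identity of $D_K$ and the derivatives with source $D_K$. If $c$ is numerically trivial, the $c_\delta$ can be taken numerically trivial.
\end{keylem}

\begin{proof}
Let $(i,H_i,p_i)$ be the ruling, so that $i\in J$. Put $I=K\cup\{i\}$ and $M=J\cup K\supset I$. We may assume that $D_M$ is not empty. Write
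$$
K'=I\setminus H_i,\qquad J'=J\setminus H_i,\qquad M'=M\setminus H_i=J'\cup K'.
$$
Let $u:B_M\to B_J$ and $v:D_{M'}\to D_{J'}$ be the inclusions. By \eqref{vert} and flat base change, $p_{J'}^*u_*=v_*p_{M'}^*$. Therefore
$$
\sigma_J[c](z)=p_{J'}^*\,u_*\,(p_M)_*\bigl(c\cdot z|_{D_M}\bigr)
=v_*\,p_{M'}^*\,(p_M)_*\bigl(c\cdot z|_{D_M}\bigr).
$$
Expand $z|_{D_I}$ by \eqref{exp} for the fibration $p_I$, and restrict to $D_M$. The projection formula gives
$$
(p_M)_*\bigl(c\cdot z|_{D_M}\bigr)=\sum_s(p_M)_*\bigl(c\cdot e_s|_{D_M}\bigr)\cdot\Bigl((p_I)_*\bigl(e'_s\cdot z|_{D_I}\bigr)\Bigr)\Big|_{B_M}.
$$
The pull-back of the last factor to $D_{M'}$ is the restriction of $\delta_s(z)$. Hence
\begin{equation}\label{leib}
\sigma_J\circ[c]=\sum_s[c_s]\circ\delta_s,\qquad
c_s=p_{M'}^*(p_M)_*\bigl(c\cdot e_s|_{D_M}\bigr).
\end{equation}
Each $c_s$ is the image of $c$ under a correspondence, so it is numerically trivial if $c$ is.

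If $K\cap H_i\neq\emptyset$, all the $\delta_s$ are derivatives and we are done. Otherwise $K'=I$, and \eqref{exp} reads
$$
\delta_0(z)=z|_{D_I}-\sum_{s\ne0}e_s\cdot\delta_s(z).
$$
Restriction and multiplication by $e_s$ are local operators. We substitute this expression in \eqref{leib} and conclude by Lemma \ref{local}/1.
\end{proof}

\subsection{The finiteness theorem}

\begin{thm}\label{finite}
The submodule $\NN\Lambda$ is a nilpotent graded two-sided ideal of $\Lambda$, and $\Lambda/\NN\Lambda$ is a finitely generated $R$-module.
\end{thm}

\begin{proof}
By Lemmas \ref{local}/1 and \ref{leibniz}, left multiplication by a generator of $\Lambda$ sends $\NN$ into $\NN\Lambda$. Thus $\Lambda\NN\subset\NN\Lambda$, and $\NN\Lambda$ is a two-sided ideal. By Lemma \ref{local}/2,
$$
(\NN\Lambda)^{n+1}\subset\NN^{n+1}\Lambda=0 .
$$
Consider the span of the elements $[c]\circ w$, where $w$ is a composite of derivatives, possibly empty. It contains $1$ and, by the same two lemmas, it is stable under left multiplication by the generators. So it equals $\Lambda$. By Lemma \ref{words}, only finitely many $w$ are nonzero. Modulo $\NN\Lambda$, the element $[c]\circ w$ depends only on the numerical class of $c$, which lies in a finitely generated $R$-module.
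\end{proof}

\section{Motivic integral and change of variables theorem}

\subsection{The Grothendieck group}

Consider the additive category whose objects are the finite direct sums of motives $\hh(D_I)\otimes\LL^j$, and whose morphisms are the matrices with entries in $\Lambda$ of the appropriate degrees. Let $\TT$ be its idempotent completion. It is a subcategory of the category of Chow motives, in general not full. Let $K_0(\TT)$ be its Grothendieck group for direct sums. This is a $\ZZ[\LL,\LL^{-1}]$-module, and we put
$$
\mathcal M_\TT=K_0(\TT)\otimes_{\ZZ[\LL,\LL^{-1}]}\QQ(\LL).
$$

\begin{prop}\label{cancel}
Two objects of $\TT$ with the same class in $\mathcal M_\TT$ are isomorphic.
\end{prop}

\begin{proof}
Define $\overline\TT$ in the same way as $\TT$, from the ring $\Lambda/(\NN\Lambda+\mathfrak m\Lambda)$. By Theorem \ref{finite}, its morphism spaces are finite-dimensional over the field $R/\mathfrak m$. It is idempotent complete, so it is a Krull--Schmidt category. Hence $K_0(\overline\TT)$ is the free abelian group on the indecomposable objects, and objects with the same class are isomorphic.

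For any object $A$, \eqref{bound} gives $\mathrm{Hom}(A,A\otimes\LL^j)=0$ for $|j|$ large. So twisting by $\LL$ acts freely on the isomorphism classes of indecomposables, and $K_0(\overline\TT)$ is a free $\ZZ[\LL,\LL^{-1}]$-module. It follows that two objects $A,A'$ of $\TT$ with the same class in $\mathcal M_\TT$ become isomorphic in $\overline\TT$.

The functor $\TT\to\overline\TT$ is full, so we can lift this isomorphism and its inverse. It remains to see that an endomorphism $\theta$ in $\TT$ which reduces to the identity is invertible. Modulo $\NN\Lambda$, it has the form $1+x$ with $x\in\mathfrak mC$, where $C$ is an $R$-algebra which is finitely generated as a module. Such an element is invertible by Nakayama's lemma. Since $\NN\Lambda$ is nilpotent, $\theta$ is invertible.
\end{proof}

\subsection{The definition of the integral}

Put
$$
\gamma_i=\frac{\LL-1}{\LL^{a_i}-1}-1\ \in\ \QQ(\LL).
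$$

\begin{defi}
The \emph{tautological integral} of the $K$-equivalence is
$$
\mathcal I=\sum_I\,[\hh(D_I)]\prod_{i\in I}\gamma_i\ \in\ \mathcal M_\TT .
$$
\end{defi}

Up to the factor $\LL^{n}$, this is the usual expression for the motivic integral of $\LL^{-\mathrm{ord}\,K_{W/X}}$ over the arcs of $W$ (\textit{cf.} \cite{DL,Se}), written with closed strata. It does not depend on which of the two towers one considers.

\subsection{The change of variables theorem}

\begin{thm}\label{cov}
The idempotent $f^*f_*$ belongs to $\Lambda$. The class of its image in $\mathcal M_\TT$ is $\mathcal I$. The same holds for $g^*g_*$.
\end{thm}

\begin{proof}
By symmetry it suffices to treat $f$. We number the divisors as in \S\ref{def}. For $I\subset\{1,\dots,l\}$, the morphism $\pi:D_I\to E_I^l$ is birational. So $\varepsilon_I^l=\pi^*\pi_*$ is an idempotent with image $\hh(E^l_I)$. We show by descending induction on $l$ that $\varepsilon_I^l\in\Lambda$, so that its image has a class $[E_I^l]$ in $K_0(\TT)$, and that
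\begin{equation}\label{ind}
\mathcal I=\sum_{I\subset\{1,\dots,l\}}[E_I^l]\prod_{i\in I}\gamma_i .
\end{equation}
The case $l=m$ is the definition, and the case $l=0$ is the theorem.

Assume these assertions for $l$. Let $I\subset\{1,\dots,l-1\}$ and $J=I\cup\{l\}$. Then $b:E_I^l\to E_I^{l-1}$ is the blow-up of $Z=Z_l\cap E_I^{l-1}$. Its exceptional divisor is $\iota:E_J^l\to E_I^l$, with projection $q:E_J^l\to Z$. Since $H_l$ contains only indices greater than $l$, we have $J\cap H_l=\emptyset$. So the ruling $(l,H_l,p_l)$ gives a sweep $\sigma_J=p_J^*(p_J)_*$ from $D_J$ to itself.

\emph{Let us first show that $\sigma_J\pi^*=\pi^*q^*q_*$.} The morphism $B_l\to Z_l$ induces $\beta:B_J\to Z$, with $q\pi=\beta p_J$. Let $P=E_J^l\times_ZB_J$, and let $\rho=(\pi,p_J):D_J\to P$. Both $D_J$ and $P$ are smooth over $B_J$, with geometrically connected fibres of dimension $a_l-1$. The birational morphism $\pi$ factors through $\rho$, so $\rho$ is birational on each component and $\rho_*\rho^*=\id$. Base change for the smooth morphism $q$ then gives
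$$
(p_J)_*\pi^*=\mathrm{pr}_{2*}\,\rho_*\rho^*\,\mathrm{pr}_1^*=\mathrm{pr}_{2*}\,\mathrm{pr}_1^*=\beta^*q_* .
$$
Applying $p_J^*$ proves the claim.

\emph{Let us now transport the blow-up formula to $\TT$.} The divisor $D_J\subset D_I$ is the scheme-theoretic inverse image of $E_J^l\subset E_I^l$. So $\pi^*$ intertwines $\iota_*$ and $\iota^*$ with the push-forward and the restriction between $D_J$ and $D_I$. It also intertwines multiplication by a class with multiplication by its pull-back. Let $\theta$ be any composite of multiplications and of the operators $\iota_*$, $\iota^*$, $q^*q_*$. We have shown that $\pi^*\theta=\tilde\theta\pi^*$ for some $\tilde\theta\in\Lambda$. Hence $\pi^*\theta\pi_*=\tilde\theta\,\pi^*\pi_*$ belongs to $\Lambda$, by the induction hypothesis.

By \eqref{bl}, it follows that $\varepsilon_I^{l-1}=\pi^*b^*b_*\pi_*$ belongs to $\Lambda$. Identify $\hh(Z)$, through $q^*$, with the image of the idempotent $q^*q_*c_0$. It is then an object of $\TT$, whose class we denote by $[Z]$. The inclusions and projections of the summands in \eqref{pb} are given by $\xi^t$ and $q^*q_*c_t$. Those in \eqref{bl} are given by $\iota_*\xi^{t-1}$ and $-q^*q_*c_t\iota^*$. All these are morphisms of $\TT$. Thus, in $K_0(\TT)$,
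\begin{align*}
[E_J^l]&=(1+\LL+\dots+\LL^{a_l-1})\,[Z],\\
[E_I^l]&=[E_I^{l-1}]+(\LL+\dots+\LL^{a_l-1})\,[Z].
\end{align*}
Therefore $[E_I^l]+\gamma_l[E_J^l]=[E_I^{l-1}]$ in $\mathcal M_\TT$. Grouping the terms $I$ and $I\cup\{l\}$ in \eqref{ind} gives \eqref{ind} for $l-1$.
\end{proof}

\begin{thm}\label{main}
Let $X\xleftarrow{f}W\xrightarrow{g}Y$ be a cellular $K$-equivalence, with coefficients in $R$. Let $\Gamma\subset X\times Y$ be the closure of the graph of $g\circ f^{-1}$. There is a cycle $S$ with coefficients in $R$, supported on $f(D)\times g(D)$, such that
$$
\Gamma+S:\hh(X)\longrightarrow\hh(Y)
$$
is an isomorphism of Chow motives.
\end{thm}

\begin{proof}
By Theorem \ref{cov} and Proposition \ref{cancel}, there is an isomorphism $\theta$ in $\TT$ from the image of $f^*f_*$ to that of $g^*g_*$. Then $g_*\theta f^*$ is an isomorphism $\hh(X)\to\hh(Y)$.

View $\theta$ as an element of $\Lambda$ of degree $0$, from $W$ to $W$. As in the proof of Theorem \ref{finite}, it is a sum of terms $[c]\circ w$. The terms with $w$ empty add up to $\lambda\cdot\id_W$, with $\lambda\in R$. Every other term begins with a restriction to some $D_i$ and ends with a push-forward from a stratum contained in $D$. It is therefore supported on $D\times D$. Thus $g_*\theta f^*=\lambda\Gamma+S'$, with $S'$ supported on $f(D)\times g(D)$. This isomorphism acts on $\CH^0$ as multiplication by $\lambda$. So $\lambda$ is a unit, and we take $S=\lambda^{-1}S'$.
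\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{main}:
\begin{enumerate}
\item one correspondence induces isomorphisms $\CH^j(X\times T)\simeq\CH^j(Y\times T)$ for all $j$ and all varieties $T$;
\item if $k$ is perfect of characteristic $p$ and $R=\ZZ_{(p)}$, then $H^j(X,\Omega^i_X)\simeq H^j(Y,\Omega^i_Y)$ for all $i$ and $j$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion is immediate. Over a perfect field, integral Chow correspondences of degree $0$ act on $H^j(-,\Omega^i)$, compatibly with composition \cite{CR}. Integers prime to $p$ are invertible in $k$, so this action extends to coefficients in $\ZZ_{(p)}$. This gives the second assertion.
\end{proof}

\begin{rem}\label{limit}
Two things prevent this proof from covering all $K$-equivalences. First, it needs one variety $W$ which is a transversal tower over both $X$ and $Y$. Second, a later centre may meet $D_i$ in a subvariety which is neither pulled back from the base nor cellular over it. A class on such a stratum cannot be moved across the sweep as in Lemma \ref{leibniz}. We do not know how to prove Theorem \ref{finite} in that case.
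\end{rem}

\end{document}
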